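\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^b_{\rm fg}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tH}{{}^{\varPhi}\!H}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\p}{\mathfrak{p}}
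\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\let\Phi=\varPhi

\title[Locally Coherent Hearts and Local Cohomology]%
{Locally Coherent Thomason Hearts and the Vanishing of Local Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D09, 13D45, 13F40, 18E10, 18G80}
\keywords{t-structure, Thomason filtration, locally coherent, local cohomology, weak Cousin condition, excellent ring}

\begin{document}

\begin{abstract}
Martini and Parra characterised recursively the local coherence of the heart of a Thomason filtration of finite length. We give a non-recursive criterion which holds for every Thomason filtration of every commutative ring. Over a quasi-excellent ring we then determine all the filtrations with a locally coherent heart: they are singled out by the vanishing of certain local cohomology modules of the normalisations of the domains $R/\p$, with supports in the locus where the weak Cousin condition fails. In particular, every slice filtration has a locally coherent heart, while in general the answer involves cohomological dimensions and may depend on the characteristic. No criterion in terms of the domains $R/\p$ can cover all noetherian rings: we construct a two-dimensional one over which local coherence is not determined by the reduced ring.
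\end{abstract}
\maketitle

\section*{Introduction}
The compactly generated t-structures in the derived category of a commutative ring $R$ are parametrised by the Thomason filtrations $\Phi$ of $\Spec R$. This is due to Alonso, Jerem\'\i as and Saor\'\i n \cite{AJS10} for noetherian rings and to Hrbek \cite{Hrb20} in general. By a theorem of Saor\'\i n and \v S\v tov\'\i\v cek \cite{SS20}, the heart $\cH$ of such a t-structure is a locally finitely presented Grothendieck category. The next finiteness condition, local coherence, may or may not hold, and one would like to read it off from $\Phi$.

Over a noetherian ring there is a well-known sufficient condition. Saor\'\i n \cite{Sao17} proved that $\cH$ is locally coherent when the t-structure restricts to the bounded complexes with finitely generated cohomology. Restrictability forces the weak Cousin condition on $\Phi$, and is equivalent to it if $R$ has a dualising complex \cite{AJS10} or, by Takahashi \cite{Tak22}, if $R$ is CM-excellent of finite dimension. Its relations with derived equivalences and local coherence are studied in \cite{PV21,HP21,HM23}. It is, however, not necessary for local coherence.

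The work closest to ours is that of Martini and Parra \cite{MP21}. Their main theorem concerns filtrations of finite length over a commutative ring, and reduces the local coherence of $\cH$ to that of the heart of a shorter filtration together with four further conditions inside $\cH$. They make these conditions more concrete in length at most two, and show that over a noetherian ring length at most one always gives a locally coherent heart. For Happel--Reiten--Smal\o\ hearts see also \cite{PSV23}.

Here we remove both the restriction on the length and the recursion. For every commutative ring and every Thomason filtration, $\cH$ is locally coherent if and only if the objects of $\cH$ defined by the Koszul complexes are coherent and their $\Ext^1$ functors preserve direct limits (Theorem~\ref{t:general}). This criterion has a short proof, but like that of \cite{MP21} it is formulated inside the heart. Our main result, Theorem~\ref{t:main}, is a criterion in which the heart no longer appears. Let $R$ be quasi-excellent and put $f(\p)=\sup\{n\mid\p\in\Phi(n)\}$. For a prime $\p$ with $f(\p)$ finite, pull $f$ back to the normalisation $S$ of $R/\p$, and let $Z\subseteq\Spec S$ be the locus where the weak Cousin condition fails. Then $\cH$ is locally coherent if and only if, for all such $\p$,
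\[
 H^i_Z(S/P)_Q=0\qquad\text{whenever } P\notin Z,\ P\subseteq Q\in Z \text{ and } i\ge f(Q)-f(P).
\]
Neither the filtration nor the Krull dimension is assumed to be bounded. The case in which every $Z$ is empty is the one covered, in finite dimension, by \cite{Sao17,Tak22}.

It is natural to ask for the same statement over every noetherian ring. We obtain it, with $R/\p$ in place of its normalisation, when $f$ does not take three consecutive values (Corollary~\ref{c:skip}). In general it is false, and so is any criterion depending only on the domains $R/\p$ (Theorem~\ref{t:counterexample}). For the remaining rings and filtrations we have the criterion of Theorem~\ref{t:general}, but no explicit classification.

The paper proceeds as follows. Section~\ref{s:prelim} collects the results that we quote. Section~\ref{s:general} treats arbitrary commutative rings; after it all rings are noetherian. Section~\ref{s:basics} deals with change of rings and supports in the heart.

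Section~\ref{s:gaps} contains the first main step, Theorem~\ref{t:gap}: if $f$ jumps by at least two on entering a specialisation closed set, then a locally coherent heart decomposes as a product along that set.

In Section~\ref{s:cousin} we show, by means of Grothendieck's connectedness theorem, that over a normal excellent domain this applies to the set $Z$ above. We then prove the converse by gluing, and deduce the main theorem.

Section~\ref{s:applications} contains the applications and the counterexample.

\section{Preliminaries}\label{s:prelim}
All rings are commutative. We write $\De(R)$ for the derived category of $R$, $\De^c(R)$ for the perfect complexes and, if $R$ is noetherian, $\Db(R)$ for the complexes with finitely generated total cohomology. The support of a complex $M$ is $\Supp M=\{\p\mid M_\p\ne0\}$. A \emph{finite extension} of objects of a class $\mathcal S$ is a complex reached from $0$ by finitely many steps $M'\mapsto M$, each given by a triangle $M'\to M\to M''\to M'[1]$ with $M''\in\mathcal S$.

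\subsection{Coherent objects}\label{ss:coherent}
Let $\mathcal G$ be a locally finitely presented Grothendieck category. An object is \emph{coherent} if it is finitely presented and so are all its finitely generated subobjects. Coherent objects are closed under kernels, cokernels, extensions and finitely generated subobjects. The category is \emph{locally coherent} if every finitely presented object is coherent; equivalently, if every morphism between finitely presented objects has a finitely generated kernel. See \cite{Her97,Kra97}. We also use the following facts.
\begin{enumerate}
\item[(G1)] If $X$ is finitely presented, the canonical map $\varinjlim\Ext^1(X,Y_i)\to\Ext^1(X,\varinjlim Y_i)$ is injective \cite{PSV23}. It is bijective if $\mathcal G$ is locally coherent \cite[Proposition~3.5]{Sao17}.
\item[(G2)] If $\mathcal G$ is locally coherent, and an exact functor $\mathcal G\to\mathcal G'$ of Grothendieck categories has a fully faithful right adjoint preserving direct limits, then $\mathcal G'$ is locally coherent \cite[Theorem~2.6]{Kra97}, \cite[Theorem~2.16]{Her97}.
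\end{enumerate}

\subsection{Thomason filtrations and their hearts}
A \emph{Thomason filtration} is a decreasing sequence $(\Phi(n))_{n\in\Z}$ of subsets of $\Spec R$, each a union of sets $V(J)$ with $J$ finitely generated. Let $\cB_n$ be the set of finitely generated ideals $J$ with $V(J)\subseteq\Phi(n)$, and $K(J)$ the Koszul complex on a finite set of generators of $J$, in degrees $\le0$. The complexes $K(J)[-n]$, with $n\in\Z$ and $J\in\cB_n$, generate under coproducts, extensions and positive shifts the aisle $\cU$ of a t-structure $(\cU,\cV)$, where
\[
 \cV=\{Y\mid \RHom_R(K(J),Y)\in\De^{\ge n}(R)\text{ for all }n\in\Z,\ J\in\cB_n\}.
\]
Its heart is $\cH=\cU\cap\cV$, and we denote its cohomology functors by $\tH^i\colon\De(R)\to\cH$. For $M\in\cU$ and $Y\in\cH$ we have $\Hom(\tH^0(M),Y)=\Hom(M,Y)$. If $N$ is a module, then $\RHom_R(N,-)$ preserves $\cV$, and hence $N\Lt_R-$ preserves $\cU$. Put $\cU^c=\cU\cap\De^c(R)$.
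\begin{enumerate}
\item[(H1)] $\cH$ is a locally finitely presented Grothendieck category, whose finitely presented objects are the direct summands of the objects $\tH^0(K)$ with $K\in\cU^c$ \cite[Theorem~8.31]{SS20}.
\item[(H2)] $\cU^c$ consists of the direct summands of the finite extensions of the complexes $K(J)[-n]$, $J\in\cB_n$ \cite[Theorem~A.7]{KN13}.
\item[(H3)] Every direct system in $\cH$ lifts to a direct system of complexes, and its direct limit in $\cH$ is the homotopy colimit \cite[Theorem~A, Corollary~5.8]{SSV17}.
\end{enumerate}

\subsection{Local cohomology}
Let $R$ be noetherian and $Z\subseteq\Spec R$ specialisation closed. There is a functorial triangle
\[
 \RG_ZM\longrightarrow M\longrightarrow L_ZM\longrightarrow\RG_ZM[1].
\]
The functors $\RG_Z$ and $L_Z$ are derived tensor products with their values at $R$. They preserve $\De^{\ge n}(R)$, and commute with localisation and with restriction of scalars (replacing $Z$ by its preimage). One has $\Supp M\subseteq Z$ if and only if $L_ZM=0$, and in that case $\Hom(M,L_ZY)=0$ for all $Y$. Over a local ring, $\depth M=\inf\RG_\m M=\inf\RHom(R/\m,M)$. We refer to \cite{BS13} for local duality and for the following three theorems.
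\begin{itemize}
\item Grothendieck vanishing: $H^i_Z(R)=0$ for $i>\dim R$.
\item Hartshorne--Lichtenbaum vanishing: if $R$ is local, $\widehat R$ is a domain and $\dim R/J>0$, then $H^{\dim R}_J(R)=0$.
\item Grothendieck connectedness: if $R$ is a complete local domain of dimension $d$ and $I$ is a proper ideal generated by $d-2$ elements, then the punctured spectrum of $R/I$ is connected.
\end{itemize}

A noetherian ring is \emph{CM-excellent} if it is universally catenary, its local rings have Cohen--Macaulay formal fibres, and its finitely generated algebras have open Cohen--Macaulay loci (see \cite{Tak22}). Excellent rings are CM-excellent. If $R$ is quasi-excellent, the normalisation $S$ of a domain $R/\p$ is finite over $R$, and the local rings of $S$ have normal completions. These completions are domains, so $S$ is universally catenary and hence excellent; see \cite[\S\S31--32]{Mat86}.

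\section{A criterion over arbitrary commutative rings}\label{s:general}
For $n\in\Z$ and $J\in\cB_n$ put $G_{n,J}=\tH^0(K(J)[-n])$.

\begin{thm}\label{t:general}
Let $\Phi$ be any Thomason filtration of any commutative ring. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\cH$ is locally coherent;
\item[(b)] every $G_{n,J}$ is coherent, and $\Ext^1_\cH(G_{n,J},-)$ preserves direct limits;
\item[(c)] every morphism from some $G_{n,J}$ to a finitely presented object has a finitely generated kernel.
\end{enumerate}
\end{thm}
\begin{proof}
By (H1) and (G1), statement (a) implies the other two. For the converses we use (H2). Consider a triangle $K'\to K\to K(J)[-n]\to K'[1]$ in $\cU^c$, and the resulting exact sequence $\tH^0(K')\to\tH^0(K)\to G_{n,J}\to0$.

``(b)$\Rightarrow$(a)'' It suffices to prove that $\tH^0(K)$ is coherent if $\tH^0(K')$ is. Write $X=\tH^0(K)$ and let $I\subseteq X$ be the image of $\tH^0(K')$. We have an exact sequence of functors
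\[
 \Hom(G_{n,J},-)\to\Hom(X,-)\to\Hom(I,-)\to\Ext^1(G_{n,J},-)\to\Ext^1(X,-).
\]
By (b), (G1) and the Five Lemma, $\Hom(I,-)$ preserves direct limits. Thus $I$ is a finitely presented quotient of a coherent object, so it is coherent. Hence so is the extension $X$.

``(c)$\Rightarrow$(a)'' It suffices to prove that, for $K\in\cU^c$, every morphism $u\colon\tH^0(K)\to Y$ with $Y$ finitely presented has a finitely presented image. This property passes to summands of $K$. Assume it for $K'$, and let $I\subseteq Y$ be the image of $\tH^0(K')$. Then $I$ and $Y/I$ are finitely presented. The quotient $\operatorname{Im}(u)/I$ is the image of a morphism $G_{n,J}\to Y/I$, so it is finitely presented by (c). Therefore $\operatorname{Im}(u)$ is finitely presented.
\end{proof}

\section{Basics on hearts over noetherian rings}\label{s:basics}
From now on all rings are noetherian. A filtration $\Phi$ amounts to the order preserving function
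\[
 f\colon\Spec R\to\Z\cup\{\pm\infty\},\qquad f(\p)=\sup\{n\mid\p\in\Phi(n)\}.
\]
Adding a constant to $f$ only shifts the t-structure. By \cite[Theorem~3.11]{AJS10},
\begin{equation}\label{eq:AJS}
\begin{aligned}
 \cU&=\{M\mid\Supp H^n(M)\subseteq\Phi(n)\text{ for all }n\},\\
 \cV&=\{Y\mid\RG_{\Phi(n)}Y\in\De^{\ge n}(R)\text{ for all }n\},
\end{aligned}
\end{equation}
and the aisle $\cU$ is generated by the complexes $R/\p[-n]$ with $\p\in\Phi(n)$.

\begin{lem}\label{l:fp}
If $M\in\cU\cap\Db(R)$, then $\tH^0(M)$ is finitely presented.
\end{lem}
\begin{proof}
Choose $k$ with $\Supp M\subseteq\Phi(k)$. For $Y\in\cH$ we have $\Hom(\tH^0(M),Y)=\Hom(M,\RG_{\Phi(k)}Y)$ and $\RG_{\Phi(k)}Y\in\De^{\ge k}(R)$. As $M$ has a resolution by finite free modules, $\Hom(M,-)$ preserves directed homotopy colimits in $\De^{\ge k}(R)$. Now apply (H3).
\end{proof}

A noetherian $R$-algebra $S$ is given the filtration formed by the preimages of the sets $\Phi(n)$. We keep the letters $\Phi$ and $f$ for it, and write $\cH(S)$ for its heart. By \eqref{eq:AJS}, restriction of scalars $\rho\colon\De(S)\to\De(R)$ is t-exact. It induces an exact faithful functor $\rho\colon\cH(S)\to\cH$ which preserves direct limits, and therefore reflects finite generation. This functor has the left adjoint $\tH^0(S\Lt_R-)$ and the right adjoint $Y\mapsto Y^!=\tH^0(\RHom_R(S,Y))$.

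\begin{lem}\label{l:change}
Let $S$ be an $R$-algebra.
\begin{enumerate}
\item[(i)] If $S$ is a localisation of $R$, then $S\otimes_R-$ is t-exact and preserves finitely presented objects of the hearts.
\item[(ii)] If $S$ is finite, then $\rho$ preserves finitely presented and finitely generated objects. A presentation $R^b\to R^a\to S\to0$ gives $\rho(Y^!)\cong\operatorname{Ker}(Y^a\to Y^b)$ for $Y\in\cH$.
\item[(iii)] In both cases, if $\cH$ is locally coherent then so is $\cH(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This follows from \eqref{eq:AJS} and (H1).

(ii) The first claim follows from (H1) and Lemma~\ref{l:fp}. For the second, the functor $N\mapsto\tH^0(\RHom_R(N,Y))$ on modules is left exact, because $\RHom_R(N,Y)\in\cV$.

(iii) For a localisation use (G2). If $S$ is finite and $X$ is the kernel of a morphism between finitely presented objects of $\cH(S)$, then $\rho X$ is finitely generated by (ii), and hence so is $X$.
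\end{proof}

By (i), the objects of $\cH$ supported in a given specialisation closed set are closed under subobjects, quotients and extensions.

\begin{lem}\label{l:support}
\mbox{}
\begin{enumerate}
\item[(i)] A finitely generated $X\in\cH$ supported in a specialisation closed set $Z$ is annihilated by an ideal $J$ with $V(J)\subseteq Z$.
\item[(ii)] Let $(R,\m)$ be local, with $n=f(\m)$ finite. The objects of $\cH$ supported in $\{\m\}$ are the stalks $A[-n]$ of $\m$-torsion modules $A$. Such an object is finitely generated if and only if $A$ has finite length. The largest subobject of $X\in\cH$ supported in $\{\m\}$ is $t(X)=H^n_\m(X)[-n]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $K\in\cU^c$ and $e\colon K\to X$ inducing an epimorphism $\tH^0(K)\to X$. For $\p\notin Z$ we have $\Hom(K,X)_\p=\Hom(K_\p,X_\p)=0$. Take for $J$ the annihilator of $e$.

(ii) The first claim is immediate from \eqref{eq:AJS}, and the second follows. For the last one, $\RG_\m X\in\De^{\ge n}(R)$ gives $\Hom(A[-n],X)=\Hom_R(A,H^n_\m(X))$.
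\end{proof}

\section{Gaps of a filtration}\label{s:gaps}
\begin{defn}
Let $Z\subseteq\Spec R$ be specialisation closed. We call $Z$ a \emph{gap} of $\Phi$ if $V(\p)\cap Z\subseteq\Phi(n+2)$ for all $n$ and all $\p\in\Phi(n)\setminus Z$. We say that $Z$ \emph{splits} $\Phi$ if $\RG_Z(R/\p)[-n]\in\cU[1]$ for all such $n$ and $\p$. Explicitly, this means that
\begin{equation}\label{eq:split}
 H^i_Z(R/\p)_\q=0\qquad\text{for } i\ge f(\q)-f(\p),
\end{equation}
whenever $\p\notin Z$, $\p\subseteq\q\in Z$ and $f(\p),f(\q)$ are finite.
\end{defn}

A set $Z$ that splits $\Phi$ is a gap. Indeed, for $\p$ and $\q$ as in \eqref{eq:split} the complex $\RG_Z(R/\p)_\q$ is nonzero and has no cohomology in degrees $\le0$.

\begin{lem}\label{l:split}
Suppose that $Z$ splits $\Phi$. Then:
\begin{enumerate}
\item[(i)] $\RG_Z$ and $L_Z$ are t-exact;
\item[(ii)] every $X\in\cH$ is isomorphic to $\RG_ZX\oplus L_ZX$;
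\item[(iii)] if $\p\in\Phi(n)\setminus Z$ and $Y\in\cH$ is finitely generated, then
\[
 \Hom\bigl(\tH^{-1}(\RG_Z(R/\p)[-n]),Y\bigr)=0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Both functors preserve $\cV$, since they preserve each $\De^{\ge n}(R)$ and commute with $\RG_{\Phi(n)}$. They preserve coproducts, and by hypothesis they send the generators $R/\p[-n]$ of $\cU$ into $\cU$.

(ii) Let $\p\in\Phi(n)\setminus Z$ and $M=R/\p[-n]$, and let $Y\in\cH$ be supported in $Z$. Since $Z$ is a gap, $\RG_{V(\p)}Y=\RG_{V(\p)\cap Z}Y\in\De^{\ge n+2}(R)$. Hence
\begin{equation}\label{eq:van}
 \Hom(M,Y[i])=0\qquad\text{for } i\le1.
\end{equation}
Also $\Hom(\RG_ZM[1],Y[i])=0$ for $i\le1$, because $\RG_ZM[1]\in\cU[2]$. Thus $\Hom(L_ZM,Y[i])=0$ for $i\le 1$. This is trivially true for the generators with $\p\in Z$, so it holds for all $M\in\cU$. Taking $M=X$ and $Y=\RG_ZX$ shows that $L_ZX\to\RG_ZX[1]$ is zero.

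(iii) Keep $M=R/\p[-n]$. By (i) and (ii) we may replace $Y$ by its summand $\RG_ZY$. As $\RG_ZM\in\cU[1]$, the group in question is the middle term of the exact sequence
\[
 \Hom(M,Y[1])\to\Hom(\RG_ZM,Y[1])\to\Hom(L_ZM,Y[2]).
\]
The first term vanishes by \eqref{eq:van}. By Lemma~\ref{l:support}(i), an ideal $J$ with $V(J)\subseteq Z$ annihilates $Y$, so $Y$ is a direct summand of $\RHom(K(J),Y)$. Since $K(J)\Lt L_ZM=0$, the last term vanishes too.
\end{proof}

\begin{thm}\label{t:gap}
Let $R$ be any noetherian ring. If $\cH$ is locally coherent, then every gap of $\Phi$ splits $\Phi$.
\end{thm}
\begin{proof}
Suppose that \eqref{eq:split} fails for a gap $Z$, and choose an offending pair $\p\subseteq\q$ with $\hgt(\q/\p)$ minimal. By Lemma~\ref{l:change} we may replace $R$ by $(R/\p)_\q$. So $(R,\m)$ is a local domain, $(0)\notin Z$ and $\m\in Z$. We normalise $f((0))=0$, so that $n=f(\m)\ge2$, and $H^i_Z(R)\ne0$ for some $i\ge n$. By minimality, $Z$ splits $\Phi$ over $R_\q$ for every $\q\ne\m$, and over every proper quotient of $R$.

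Let $\p\ne(0)$. If $\p\notin Z$, then $H^i_Z(R/\p)=0$ for $i\ge n-f(\p)$. If $\p\in Z$, then $H^i_Z(R/\p)=0$ for $i>0$. So $H^i_Z$ vanishes on torsion modules for $i\ge n$. It also vanishes on vector spaces over the fraction field $F$ of $R$. Comparing a module $N$ with $N\otimes F$, we find $H^i_Z(N)=0$ for $i>n$. Therefore $A=H^n_Z(R)$ is nonzero, and $H^n_Z(N)\cong A\otimes_RN$ for all modules $N$.

Let $G=\tH^0(R)$, with its triangle $U\to R\to G\to U[1]$, where $U\in\cU[1]$. We claim that $t(G)\cong A[-n]$. As $U\otimes F=0$, the complex $U$ belongs to the aisle generated by the $R/\p[-j]$ with $\p\ne(0)$ and $j<f(\p)$. By the previous paragraph, $\RG_Z$ sends all of these into $\De^{\le n-1}(R)$. Hence $A\cong H^n_Z(G)$. For $\q\ne\m$, Lemma~\ref{l:split}(i) gives
\begin{equation}\label{eq:Gq}
 \RG_Z(G_\q)=\tH^0(\RG_ZR_\q)=0.
\end{equation}
So $\RG_ZG=\RG_\m G$, and the claim follows.

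Choose $0\ne x\in\m$ and let $X$ be the kernel of $x\colon G\to G$. It is finitely generated by local coherence, and it comes from $\cH(R/xR)$ by Lemma~\ref{l:change}(ii). Lemma~\ref{l:split} over $R/xR$ yields $X=X_1\oplus X_2$ in $\cH$, with $\Supp X_1\subseteq Z$ and $\RG_ZX_2=0$. By \eqref{eq:Gq}, $X_1$ is supported in $\{\m\}$. Thus $X_1=t(X)=(0:_Ax)[-n]$, and $(0:_Ax)$ has finite length.

It follows that the $\m$-torsion module $A$ is artinian, and that its Matlis dual $A^\vee$ is a finite $\widehat R$-module with $A^\vee/xA^\vee$ of finite length. So the annihilator $\mathfrak a$ of $A$ in $\widehat R$ satisfies $\dim\widehat R/\mathfrak a\le1<n$. By Grothendieck vanishing,
\[
 A\otimes_R\widehat R/\mathfrak a\cong H^n_Z(\widehat R/\mathfrak a)=0.
\]
But this module maps onto $A\ne0$, a contradiction.
\end{proof}

\section{The weak Cousin locus}\label{s:cousin}
\begin{defn}
Let $S$ be a noetherian domain with a filtration such that $f((0))$ is finite. A saturated chain of primes is \emph{short} if $f$ is finite on it and increases by at most $1$ at each step. The \emph{weak Cousin locus} $W(S)$ is the set of primes $\q$ such that every saturated chain from $(0)$ to $\q$ is short. Its complement is denoted by $Z(S)$.
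\end{defn}

The set $Z(S)$ is specialisation closed and does not contain $(0)$. It is empty precisely when $\Phi$ satisfies the weak Cousin condition of \cite{AJS10}. We have
\begin{equation}\label{eq:cousin}
 f(\q)\le f(\p)+\hgt(\q/\p)\qquad\text{for }\p\subseteq\q\in W(S).
\end{equation}

\subsection{A necessary condition}
We first treat normal surfaces, and then reduce the general case to them.

\begin{lem}\label{l:surface}
Let $(B,\m)$ be a normal excellent local domain of dimension two such that $\cH(B)$ is locally coherent. If one chain $(0)\subsetneq\p\subsetneq\m$ is short, then all of them are.
\end{lem}
\begin{proof}
Normalise $f((0))=0$. There is nothing to prove if $f(\m)\le1$, so let $f(\m)=2$ and $f(\p)=1$. We must exclude primes $\fb$ of height one with $f(\fb)\in\{0,2\}$. Put $Z=\Phi(2)$.

Suppose that $f(\fb)=2$ for some $\fb$ of height one. By Hartshorne--Lichtenbaum vanishing, $H^i_Z(B)=0$ for $i\ne1$. So $G=L_ZB$ is a torsion-free module with $\RG_ZG=0$, and $\RG_ZB\in\cU[1]$. Hence $G=\tH^0(B)$ is finitely presented and $t(G)=0$. The complex $X=B/\p[-1]$ also lies in the heart, and it is finitely presented by Lemma~\ref{l:fp}. Since
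\[
 \Hom(X,G)_\p=\Ext^1_{B_\p}(B_\p/\p B_\p,B_\p)\ne0,
\]
there is $u\colon X\to G$ with $u_\p\ne0$. The object $X_\p$ is simple in $\cH(B_\p)$, so $\operatorname{Ker}u$ is supported in $\{\m\}$. As $t(G)=0$, we get $\operatorname{Ker}u=t(X)=H^1_\m(B/\p)[-2]$. This is not finitely generated, a contradiction.

Thus $Z=\{\m\}$, and $B$ lies in the heart because it has depth two. Suppose that $f(\fb)=0$ for some $\fb$ of height one, and let $u\colon B\to B^r$ be given by generators of $\fb$. At primes not containing $\fb$ it is a split monomorphism. At $\fb$ it is a monomorphism, since $\cH(B_\fb)$ is the category of $B_\fb$-modules. Hence $\operatorname{Ker}u=(0:_{H^2_\m(B)}\fb)[-2]$. The Matlis dual of this module is $\omega/\fb\omega$, where $\omega$ is the canonical module of the domain $\widehat B$. It has dimension one, so $\operatorname{Ker}u$ is again not finitely generated.
\end{proof}

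\begin{prop}\label{p:necessary}
Let $S$ be a normal excellent domain with $f((0))$ finite. If $\cH(S)$ is locally coherent, then $Z(S)$ splits $\Phi$.
\end{prop}
\begin{proof}
Write $W=W(S)$. We prove the following claim: \emph{if some saturated chain from $(0)$ to a prime $\m$ is short, then $\m\in W$.} It implies that $f$ increases by at least $2$ along any step of a saturated chain which leaves $W$. So $Z(S)$ is a gap, and Theorem~\ref{t:gap} concludes the proof.

We use induction on $d=\hgt\m$, the case $d\le1$ being trivial. Localising, we assume that $(S,\m)$ is local and $d\ge2$. Call a prime $\fc$ with $\dim S/\fc=1$ \emph{good} if $\fc\in W$ and $f(\m)\le f(\fc)+1$. By hypothesis and induction there is a good prime $\p$. We have to show that any prime $\fb$ with $\dim S/\fb=1$ is good.

Choose $d-2$ elements of $\p\cap\fb$ generating an ideal $I$ of height $d-2$. Every minimal prime $\fr$ of $I$ has $\dim S/\fr=2$. Let $C$ be the set of primes $P\supseteq I\widehat S$ of $\widehat S$ with $\dim S/(P\cap S)=1$, and call $P\in C$ good if $P\cap S$ is good. The set $C$ contains primes over $\p$ and over $\fb$.

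Let $P_0$ be a minimal prime of $I\widehat S$. We show that if one member $P\supseteq P_0$ of $C$ is good, then so is any other such member $P'$. By going down, $\fr=P_0\cap S$ is a minimal prime of $I$; it lies in $W$ because $P\cap S$ does. Let $T$ be the normalisation of $S/\fr$. The finite extension $T\otimes_S\widehat S$ of $\widehat S/\fr\widehat S$ is the product of the completions of $T$ at its maximal ideals, which are domains. So there is a localisation $B$ of $T$ at a maximal ideal such that $\widehat B$ is a finite extension of $\widehat S/P_0$. Lift $P$ and $P'$ to $\widehat B$ and contract to $B$. We obtain primes of $B$ lying over $P\cap S$ and $P'\cap S$. In particular they are neither zero nor maximal, so $\dim B=2$. By Lemma~\ref{l:change}, Lemma~\ref{l:surface} applies to $B$. As the chain $\fr\subsetneq P\cap S\subsetneq\m$ is short, so is $\fr\subsetneq P'\cap S\subsetneq\m$. By induction $P'\cap S\in W$, so $P'$ is good.

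Next, let $P$ be a non-maximal prime of $\widehat S$ containing two distinct minimal primes of $I\widehat S$. Then $P\in C$. Otherwise $\fr=P\cap S$ would be a minimal prime of $I$, and $(\widehat S/\fr\widehat S)_P$ would have two minimal primes. This ring is a local ring of a formal fibre of $S$, so it is regular, which is absurd.

By Grothendieck's theorem the punctured spectrum of $\widehat S/I\widehat S$ is connected. The last two paragraphs show that goodness propagates from each of its irreducible components to any component that meets it. So all members of $C$ are good, and $\fb$ is good.
\end{proof}

\subsection{A sufficient condition}
The next lemma is a version of the construction of perverse coherent truncations in \cite{AB10,AJS10,Tak22}. We include a proof because $W(S)$ need not be open and $S$ may have infinite dimension.

\begin{lem}\label{l:truncation}
Let $S$ be a noetherian domain with $a=f((0))$ finite, and put $W=W(S)$, $Z=Z(S)$. Assume that $S$ is CM-excellent, or that $f(W)\subseteq\{a,a+1\}$. Then every $M\in\Db(S)$ fits in a triangle $N\to M\to M'\to N[1]$ of $\Db(S)$ with $N\in\cU$ and $L_ZM'\in\cV[-1]$.
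\end{lem}
\begin{proof}
Recall that $\depth\RHom(K(J),M)_\p=\depth M_\p$ for $\p\supseteq J$. Put
\[
 \Delta(M)=\{\q\in W\mid\depth M_\q\le f(\q)\}.
\]
It is enough to find a triangle with $N\in\cU$ and $\Delta(M')=\emptyset$. Indeed, let $J\in\cB_n$, $E=\RHom(K(J),M')$ and $\q\in W$. If $j=\inf E_\q$ is finite and $\p$ is an associated prime of $H^j(E_\q)$, then $j=\depth E_\p=\depth M'_\p>f(\p)\ge n$. So the cohomology of $E$ in degrees $\le n$ is supported in $Z$, and $\RHom(K(J),L_ZM')=L_ZE\in\De^{>n}(S)$.

If $f(W)\subseteq\{a,a+1\}$, let $N\subseteq M$ be the subcomplex which agrees with $M$ in degrees $\le a$, vanishes in degrees $>a+1$, and in degree $a+1$ consists of the cocycles whose classes lie in $\Gamma_{\Phi(a+1)}H^{a+1}(M)$. Then $N\in\cU$ and $\Delta(M/N)=\emptyset$. From now on let $S$ be CM-excellent.

\emph{Step 1: $\Delta(M)$ has finitely many minimal elements.} Given a prime $\p$, the finitely many nonzero cohomologies of $E=\RHom(K(\p),M)$ are finite $S/\p$-modules. Choose a nonempty open subset $O_\p$ of $V(\p)$ on which they are free and $S/\p$ is Cohen--Macaulay. For $\q\in O_\p$ we get
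\[
 \depth M_\q=\depth E_\q=\inf E_\p+\hgt(\q/\p)=\depth M_\p+\hgt(\q/\p).
\]
By \eqref{eq:cousin}, if $O_\p$ meets $\Delta(M)$ then $\p\in\Delta(M)$. By noetherian induction, finitely many of the sets $O_\p$ cover $\Spec S$, and the claim follows.

\emph{Step 2: if $\q$ is minimal in $\Delta(M)$, then $H^i_\q(M_\q)$ has finite length for $i\le f(\q)$.} Let $A$ be the completion of $S_\q$, let $P$ be a non-maximal prime of $A$, and put $\p=P\cap S$. The formal fibres are Cohen--Macaulay, so the depth formula for flat local maps gives $\depth(M\otimes A)_P=\depth M_\p+\hgt(P/\p A)$. The ring $A/\p A$ is equidimensional, since $S$ is universally catenary \cite[Theorem~31.7]{Mat86}. Therefore
\[
 \depth(M\otimes A)_P+\dim A/P=\depth M_\p+\hgt(\q/\p)>f(\p)+\hgt(\q/\p)\ge f(\q).
\]
By local duality, the Matlis dual of $H^i_\q(M_\q)$ is a finite $A$-module whose localisation at $P$ is dual to $H^{i-\dim A/P}_P((M\otimes A)_P)$. For $i\le f(\q)$ the latter is zero, as required.

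\emph{Step 3.} Let $\q$ be minimal in $\Delta(M)$ and $i=\depth M_\q$. After clearing denominators, a nonzero socle element of $H^i_\q(M_\q)$ gives a morphism $S/\q[-i]\to M$, whose source lies in $\cU$. Passing to the cone changes nothing outside $V(\q)$, and lowers by one the total length of the modules $H^j_\q(M_\q)$ with $j\le f(\q)$. After finitely many such steps we obtain $M\to M_1$, with fibre in $\cU\cap\Db(S)$, such that $\Delta(M_1)\subseteq\overline{\Delta(M)}\setminus\{\q\}$. By Step~1, $\q$ is a generic point of $\overline{\Delta(M)}$ and $\overline{\Delta(M_1)}\subsetneq\overline{\Delta(M)}$. We conclude by noetherian induction and the octahedral axiom.
\end{proof}

\begin{lem}\label{l:domain}
In the situation of Lemma~\ref{l:truncation}, suppose that $Z$ splits $\Phi$. Then:
\begin{enumerate}
\item[(i)] $G=\tH^0(S[-a])$ is a coherent object of $\cH(S)$;
\item[(ii)] every morphism from $\tH^{-1}(S[-a])$ to a finitely generated object of $\cH(S)$ has a finitely generated image.
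\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{l:split} throughout. For $M\in\Db(S)$ and $N$ as in Lemma~\ref{l:truncation}, the object $\tH^0(L_ZM)\cong L_Z\tH^0(N)$ is a summand of $\tH^0(N)$. Using Lemma~\ref{l:fp} and shifting, we see that
\begin{equation}\label{eq:Lfp}
 \tH^i(L_ZM)\text{ is finitely presented for all }M\in\Db(S)\text{ and }i\in\Z.
\end{equation}

(i) A shift of Lemma~\ref{l:truncation} gives a morphism $S[-a]\to M$ in $\Db(S)$ with fibre in $\cU[1]$ and $L_ZM\in\cV$. As $\RG_ZS[-a]\in\cU[1]$, we have $G\cong L_ZM$. Any finitely generated subobject of $G$ is the image of $\tH^0(u)$ for some $u\colon K\to L_ZM$ with $K\in\cU^c$.

The composite $K\to L_ZM\to\RG_ZM[1]$ is a cohomology class of $\RHom(K,\RG_ZM[1])$, which is represented by a complex of modules supported in $Z$. A cocycle in this class is annihilated by an ideal $J$ with $V(J)\subseteq Z$. So the composite factors through $K\Lt S/J$, and the restriction of $u$ to $K\Lt J$ lifts to a morphism $v\colon K\Lt J\to M$. Let $E\in\Db(S)$ be the cone of $v$. Since $L_Z(K\Lt J)\cong L_ZK$, there is an exact sequence
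\[
 \tH^{-1}(L_ZE)\longrightarrow\tH^0(L_ZK)\longrightarrow G.
\]
The second arrow has the same image as $\tH^0(u)$, because $\tH^0(K)\to\tH^0(L_ZK)$ is an epimorphism. By \eqref{eq:Lfp}, this image is finitely presented.

(ii) The object $\tH^{-1}(S[-a])$ is the direct sum of $\tH^{-1}(L_ZS[-a])$ and $\tH^{-1}(\RG_ZS[-a])$. Apply \eqref{eq:Lfp} to the first summand and Lemma~\ref{l:split}(iii) to the second.
\end{proof}

\begin{prop}\label{p:sufficient}
Let $R$ be any noetherian ring. Suppose that for every prime $\p$ with $f(\p)$ finite there is a domain $S_{[\p]}\supseteq R/\p$, finite and birational over $R/\p$, such that
\begin{enumerate}
\item[(i)] $Z(S_{[\p]})$ splits $\Phi$ over $S_{[\p]}$;
\item[(ii)] $S_{[\p]}$ is CM-excellent, or $f$ takes at most the values $f(\p)$ and $f(\p)+1$ on $W(S_{[\p]})$.
\end{enumerate}
Then $\cH$ is locally coherent.
\end{prop}
\begin{proof}
Put $S_{[\p]}=R/\p$ when $f(\p)$ is infinite. We prove by noetherian induction on a closed set $C$ that $\tH^0(M)$ is coherent for all $M\in\cU\cap\Db(R)$ supported in $C$. By (H1), the case $C=\Spec R$ is our assertion.

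The induction hypothesis implies that a finitely presented object $Y$ annihilated by an ideal $I$ with $V(I)\subsetneq C$ is coherent. Indeed, if $Y$ is a quotient of $\tH^0(K)$ with $K\in\cU^c$, then it is a quotient of $\tH^0(K)/I\,\tH^0(K)\cong\tH^0(K\Lt K(I))$.

Let $\p\in C$ with $a=f(\p)$ finite. Write $S=S_{[\p]}$ and $G=\tH^0(S[-a])\in\cH(S)$, and choose $x\in R\setminus\p$ with $xS\subseteq R/\p$.

\emph{Step 1: $\rho G$ is coherent in $\cH$.} It is finitely presented by Lemma~\ref{l:fp}. Let $Y$ be the image of a morphism $\tH^0(K)\to\rho G$ with $K\in\cU^c$, and let $Y'\subseteq G$ be the image of the adjoint morphism $\tH^0(S\Lt_RK)\to G$. The functor $N\mapsto\tH^0(N\Lt_RK)$ on $R$-modules is right exact, and $x$ annihilates the cokernel of $R\to S$. Hence
\[
 \rho(xY')\subseteq Y\subseteq\rho Y'.
\]
By Lemma~\ref{l:domain}(i), $Y'$ and $xY'$ are finitely presented in $\cH(S)$, so their restrictions are finitely presented in $\cH$. The object $\rho(Y'/xY')$ is annihilated by $\p+xR$, so it is coherent. Its finitely generated subobject $Y/\rho(xY')$ is thus finitely presented, and then so is $Y$.

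\emph{Step 2: every morphism from $\rho\,\tH^{-1}(S[-a])$ to a coherent object $Y$ of $\cH$ has a finitely generated image.} By Lemma~\ref{l:change}(ii), $\rho(Y^!)$ is coherent, so $Y^!$ is finitely generated. The adjoint morphism $\tH^{-1}(S[-a])\to Y^!$ has a finitely generated image by Lemma~\ref{l:domain}(ii). The image of the given morphism is a quotient of its restriction.

\emph{Step 3.} Each $S_{[\p]}$ is isomorphic, as an $R$-module, to a nonzero ideal of $R/\p$. By noetherian induction, every finite $R$-module $N$ has a finite filtration with factors $S_{[\p]}$, $\p\in\Supp N$. So $M$ is a finite extension of complexes $S_{[\p]}[-i]$ with $\p\in C$ and $i\le f(\p)$. A triangle $M'\to M\to S_{[\p]}[-i]\to M'[1]$ in $\cU$ gives an exact sequence
\[
 \tH^{-1}(S_{[\p]}[-i])\longrightarrow\tH^0(M')\longrightarrow\tH^0(M)\longrightarrow\tH^0(S_{[\p]}[-i])\longrightarrow0,
\]
and we may assume that $\tH^0(M')$ is coherent. If $i<f(\p)$, the first term is finitely presented by Lemma~\ref{l:fp} and the last is zero. If $i=f(\p)$, Steps~1 and~2 apply. In both cases the first arrow has a finitely generated image and the last term is coherent. So $\tH^0(M)$ is coherent.
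\end{proof}

\subsection{The classification}
We can now put the two conditions together.

\begin{thm}\label{t:main}
Let $R$ be a quasi-excellent ring and $\Phi$ any Thomason filtration of $\Spec R$. Let $S$ range over the normalisations of the domains $R/\p$ with $f(\p)$ finite. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\cH$ is locally coherent;
\item[(b)] $\cH(S)$ is locally coherent for every $S$;
\item[(c)] for every $S$, every $P\in W(S)$ and every $i\ge0$,
\[
 \Supp_S H^i_{Z(S)}(S/P)\subseteq\Phi\bigl(f(P)+i+1\bigr).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Each $S$ is a normal excellent domain, finite over $R$, and (c) says that $Z(S)$ splits $\Phi$. So ``(a)$\Rightarrow$(b)'' is Lemma~\ref{l:change}(iii), ``(b)$\Rightarrow$(c)'' is Proposition~\ref{p:necessary}, and ``(c)$\Rightarrow$(a)'' is Proposition~\ref{p:sufficient}.
\end{proof}

\begin{exmpl}
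Let $R=k[[x,y]]$ with $k$ a field, $f((0))=0$ and $f(\m)=2$. Let $\Sigma\subseteq\{0,1,2\}$ be the set of values of $f$ at the primes of height one. Condition (c) is automatic for domains of dimension at most one, so only $S=R$ matters. If $\Sigma=\{1\}$, then $Z(R)=\emptyset$. If $\Sigma$ contains $1$ and another value, then $Z(R)$ is not a gap. If $1\notin\Sigma$, then $Z(R)=\Phi(2)$ and (c) reduces to $H^2_{\Phi(2)}(R)=0$, which holds exactly when $2\in\Sigma$. Thus $\cH$ is locally coherent if and only if $\Sigma$ is $\{1\}$, $\{2\}$ or $\{0,2\}$. Only the first case satisfies the weak Cousin condition.
\end{exmpl}

\section{Applications}\label{s:applications}

\subsection{When the function is strictly increasing}
The next result covers the slice filtrations of \cite{HNS22}, for instance the filtration by height. For codimension functions on quotients of finite-dimensional Cohen--Macaulay rings, local coherence was already known; see \cite{Tak22,HM23}.

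\begin{cor}\label{c:slice}
Let $R$ be quasi-excellent or CM-excellent. If $f(\p)<f(\q)$ whenever $\p\subsetneq\q$ and $f(\p)$ is finite, then $\cH$ is locally coherent.
\end{cor}
\begin{proof}
Let $a=f(\p)$ be finite. Take for $S$ the normalisation of $R/\p$ in the first case, and $R/\p$ in the second. Then $S$ is a CM-excellent domain, and by incomparability $f$ satisfies the same hypothesis on $\Spec S$. As $S$ is catenary, $f(Q)\ge a+\hgt Q$ for all $Q$, with equality exactly on $W(S)$. For $P\in W(S)$ and $P\subseteq Q\in Z(S)$ we obtain $f(Q)-f(P)>\hgt(Q/P)$. So \eqref{eq:split} follows from Grothendieck vanishing, and Proposition~\ref{p:sufficient} applies.
\end{proof}

\subsection{When the function skips values}
In this case no hypothesis on the noetherian ring is needed.

\begin{cor}\label{c:skip}
Let $R$ be any noetherian ring, and suppose that $f$ does not take three consecutive integer values. Then $\cH$ is locally coherent if and only if
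\[
 \Supp H^i_{\Phi(f(\p)+2)}(R/\p)\subseteq\Phi\bigl(f(\p)+i+1\bigr)
\]
for all $i\ge0$ and all $\p$ with $f(\p)$ finite.
\end{cor}
\begin{proof}
Let $a=f(\p)$ and $S=R/\p$. If $f$ takes the value $a+1$, then $\Phi(a+2)=\Phi(a+3)$. So in any case $\Phi(a+2)$ is a gap over $S$, and it equals $Z(S)$. It splits $\Phi$ exactly when the displayed inclusions hold for all primes containing $\p$ at which $f$ is $a$ or $a+1$. Necessity now follows from Lemma~\ref{l:change} and Theorem~\ref{t:gap}, and sufficiency from Proposition~\ref{p:sufficient}.
\end{proof}

\begin{cor}\label{c:cd}
Let $R$ be any noetherian ring, $Z$ a specialisation closed set and $n\ge2$. Let $f=n$ on $Z$ and $f=0$ elsewhere. Then $\cH$ is locally coherent if and only if $H^i_Z(R)=0$ for all $i\ge n$.
\end{cor}
\begin{proof}
The condition of Corollary~\ref{c:skip} says that $H^i_Z(R/\p)=0$ for $i\ge n$ and $\p\notin Z$; for $\p\in Z$ this vanishing is automatic. It implies the vanishing for $R$ by a prime filtration. Conversely, $\RG_Z(R/\p)\cong\RG_ZR\Lt R/\p$.
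\end{proof}

\begin{exmpl}
Let $R$ be the polynomial ring over a field $k$ in the entries of a $2\times3$ matrix, and let $I$ be the ideal of its maximal minors. Take $Z=V(I)$ and $n=3$. The ideal $I$ has three generators, and $H^3_I(R)$ vanishes in positive characteristic \cite{PS73} but not in characteristic zero (Hochster; see \cite{BSc90}). So $\cH$ is locally coherent if and only if $\operatorname{char}k>0$.
\end{exmpl}

\subsection{When the ring is not quasi-excellent}
A ring and its reduction have the same domains $R/\p$. The following result therefore shows that Theorem~\ref{t:main} does not extend to all noetherian rings, and that no other condition on these domains can replace~(c).

\begin{thm}\label{t:counterexample}
There is a two-dimensional noetherian ring $R$ such that the filtration $f=\hgt$ satisfies the weak Cousin condition, $\cH(R_{\rm red})$ is locally coherent, and $\cH(R)$ is not.
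\end{thm}
\begin{proof}
\emph{Construction.} Let $(B,\n)$ be the section ring of a very ample line bundle on a complex abelian surface. Then $H^1_\n(B)=0$, and $H^2_\n(B)\cong\mathbb C^2$ is concentrated in degree $0$. Let $\varepsilon\in B_1$ define a smooth irreducible curve, and put $A=B/\varepsilon^2B$ and $A_0=B/\varepsilon B$. Then $A_0$ is a two-dimensional domain, and $A$ is free over $\Lambda=\mathbb C[\varepsilon]/(\varepsilon^2)$. Both $H^1_\n(A)$ and $H^1_\n(A_0)$ are identified with $H^2_\n(B)$. Under these identifications the natural map between them is multiplication by $\varepsilon$, which is zero. So the sequence $0\to A_0\to A\to A_0\to0$ has a nonzero connecting map
\[
 \delta\colon H^1_\n(A_0)\longrightarrow H^2_\n(A_0).
\]

Let $T$ be the tensor product over $\Lambda$ of countably many copies of $A$, and let $P_j$ be the prime ideal generated by the $j$th copy of $\n$. Let $R$ be the localisation of $T$ at the complement of $\bigcup_jP_j$, and $R_0=R/\varepsilon R$. The ring $R_0$ is the result of Hochster's construction applied to copies of $(A_0,\n)$. By \cite[Proposition~1]{Hoc73}, it is a noetherian domain, its maximal ideals are the $\m_j=P_jR_0$, and each nonzero element lies in only finitely many of them. Moreover $(R_0)_{\m_j}$ is the local ring at the vertex of a base field extension of $A_0$, so it is excellent of dimension two.

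By flatness over $\Lambda$ there is an exact sequence
\begin{equation}\label{eq:ext}
 0\longrightarrow R_0\longrightarrow R\longrightarrow R_0\longrightarrow0.
\end{equation}
Hence $R$ is noetherian and $R_{\rm red}=R_0$. All maximal ideals have height two, so $f=\hgt$ satisfies the weak Cousin condition, and $Z=\Phi(2)$ is the set of maximal ideals.

For $M=R$ or $M=R_0$ let $M^+=H^0(L_ZM)$. There is an exact sequence $0\to M\to M^+\to H^1_Z(M)\to0$. We have $H^0_Z(M^+)=H^1_Z(M^+)=0$ and $\Gamma_{\Phi(1)}M^+=0$, so $M^+\in\cH$. Since $H^1_Z(M)[-1]\in\cU[1]$, we get $M^+=\tH^0(M)$, which is finitely presented.

\emph{$\cH(R)$ is not locally coherent.} Let $X$ be the kernel in $\cH(R)$ of the morphism $R_0^+\to R^+$ induced by \eqref{eq:ext}. At a non-maximal prime, \eqref{eq:ext} is a short exact sequence of the heart, so $\Supp X\subseteq Z$. By Lemma~\ref{l:support}(ii),
\[
 X_{\m_j}\cong\operatorname{Ker}\bigl(H^2_{\m_j}(R_0)\to H^2_{\m_j}(R)\bigr)[-2].
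\]
This kernel is the image of $\delta$ after the faithfully flat base change $A_\n\to R_{\m_j}$ given by the $j$th factor. So it is nonzero for every $j$. A closed subset of $Z$ is finite, so $X$ is not finitely generated, by Lemma~\ref{l:support}(i).

\emph{$\cH(R_0)$ is locally coherent.} We work over $R_0$. Let $X$ be the kernel of a morphism $u\colon\tH^0(K)\to\tH^0(K')$ with $K,K'\in\cU^c$. It suffices to show that $X$ is finitely generated. After inverting a suitable $x\ne0$, the complexes $K$ and $K'$ become finite sums of non-negative shifts of $R_0[1/x]$. So $u[1/x]$ is a morphism between finite powers of $G=R_0^+[1/x]$. As $G$ is torsion-free of rank one, $u[1/x]$ is given by a matrix over the fraction field. Replacing $x$ by a multiple, we may assume that this matrix is equivalent over $R_0[1/x]$ to a diagonal one with entries $0$ and $1$. Then $X[1/x]$ is a finite power of $G$, so it is finitely generated.

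Only finitely many maximal ideals $\m$ contain $x$, and each $X_\m$ is finitely generated by Corollary~\ref{c:slice}. Write $X$ as the directed union of its finitely generated subobjects. One of them agrees with $X$ after inverting $x$ and after localising at each of these ideals $\m$. It is therefore equal to $X$.
\end{proof}

\end{document}
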